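\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\conv}{conv}

\title{Polychromatic Coloring of Tuples with respect to Balls:\\ The Exact Tuple Size in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set of points in $\R^d$. We want to color the $t$-element subsets ($t$-\emph{tuples}) of $P$ with $k$ colors so that every ball with at least $f$ points of $P$ contains tuples of all colors, where $f$ does not depend on $P$. Biniaz et al.\ showed that this is possible for $t=\lfloor\frac{d+3}{2}\rfloor$ and asked about smaller~$t$. We show that it is possible if and only if $t>d/2$. More precisely, there are three regimes.
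\begin{itemize}
\item If $d\le 2t-1$, then such a coloring exists for every $k$. For example, pairs suffice in $\R^3$.
\item If $d=2t$, then no such coloring exists, even for two colors and unit balls. This extends the theorem of Pach and P\'alv\"olgyi on unit disks to tuples of every size. However, with a number of colors that depends only on $t$, one can avoid monochromatic balls with more than $t$ points.
\item If $d\ge 2t+1$, then no bounded number of colors avoids monochromatic unit balls with arbitrarily many points.
\end{itemize}
The same three regimes hold for halfspaces in $\R^{d+1}$.
\end{abstract}

\section{Introduction}
In 1980 Pach~\cite{Pach80} asked whether every sufficiently thick covering of the plane by unit disks splits into two coverings. For finite families, this is a question about coloring points with two colors so that no unit disk with many points is monochromatic. Pach, Tardos, and T\'oth~\cite{PTT09} showed that such a coloring need not exist for disks of arbitrary radii, and Pach and P\'alv\"olgyi~\cite{PP16} did the same for unit disks. We refer to~\cite{survey} for the large literature around this problem.

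These obstructions can be avoided by coloring tuples of points. A $t$-\emph{tuple} of a hypergraph is a set of $t$ vertices. For a family $\Hyp$ of hypergraphs, let $f_\Hyp(t,k)$ be the least $f$ with the following property: the $t$-tuples of every member of $\Hyp$ can be $k$-colored so that each hyperedge of size at least $f$ contains tuples of all $k$ colors. Such a coloring is called \emph{polychromatic}. We write $f_\Hyp(t,k)=\infty$ if there is no such $f$. A family of regions defines a family of hypergraphs, in which the vertices are finitely many points and the hyperedges are the subsets cut out by the regions.

Biniaz, De Carufel, Maheshwari, Smid, Smorodinsky, and Stojakovi\'c~\cite{BDMSSS} proved that, for balls in $\R^d$ and $t=\lfloor\frac{d+3}{2}\rfloor$, the value $f_\Hyp(t,k)$ is at most exponential in $k$. Their proof uses \emph{deep} tuples, that is, tuples that lie only in balls with many points. For smaller $t$ there are point sets without deep tuples~\cite{BSSU89}, and they left this range open. Thus the following question remained.

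\begin{center}
\begin{minipage}{.88\columnwidth}
\emph{For which $d$ and $t$ can the $t$-tuples of every finite point set in $\R^d$ be colored polychromatically with respect to balls?}
\end{minipage}
\end{center}

\noindent The absence of deep tuples does not by itself prevent a good coloring, as points on a line show. To our knowledge, it was not even known whether pairs suffice in every dimension. We answer the question for all $d$ and $t$.

\subsection{Other Related Results}
Colorings of tuples in geometric hypergraphs were introduced by Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP21}. They showed that pairs do suffice in every dimension for axis-parallel boxes, and for homothets of a fixed polytope. Smorodinsky~\cite{Smo26} recently obtained bounds that are polynomial in $k$ for pairs with respect to disks, and for $t$-tuples with respect to balls in $\R^d$ when $t>d+1$. For single points and halfplanes, Smorodinsky and Yuditsky~\cite{SY12} proved $f_\Hyp(1,k)=2k-1$.

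Gr\"unbaum~\cite{Gru70} studied colorings of the faces of embeddable simplicial complexes as analogues of the four color problem. Vertex colorings of such complexes are treated in~\cite{LN23}. These problems concern faces only, whereas the points in a halfspace need not form a face.

\subsection{Preliminaries}
A set is \emph{monochromatic} if all its $t$-tuples have the same color. Lifting to a paraboloid turns balls in $\R^d$ into halfspaces in $\R^{d+1}$. We therefore prove positive results for halfspaces and negative results for unit balls. Positive results pass to lower dimensions, and negative results pass to higher dimensions.

Let $P\subset\R^D$ be finite. A \emph{trace} of $P$ is its intersection with a halfspace. Every trace is cut out by a halfspace with no point of $P$ on its boundary, so a small perturbation of $P$ preserves all its traces. In the positive results we may thus assume \emph{general position}: any $D+1$ or fewer points are affinely independent. By tilting a halfspace slightly and then translating it, we see that traces are \emph{shrinkable}: every trace contains traces of all smaller sizes.

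\begin{definition}[Depth]
The depth of a tuple $T\subseteq P$ is the minimum of $|e\setminus T|$ over all traces $e\supseteq T$.
\end{definition}

\begin{definition}[Face]
A set $S\subseteq P$ is a face of $P$ if some affine function is zero on $S$ and positive on $P\setminus S$.
\end{definition}

We use Ramsey's theorem, Hall's theorem, and the following three results.
\begin{itemize}
\item A set of $n$ points in $\R^D$ has at most $(n+1)^{D+1}$ traces. This follows from the Sauer--Shelah lemma~\cite{Sau72}.
\item Suppose that finitely many events have probability at most $p$ each, and each is mutually independent of all but $\Delta\ge1$ of the others. If $4p\Delta\le1$, then with positive probability none occurs. This is the Lov\'asz local lemma~\cite{EL75}.
\item The Stanley--Reisner ring of the boundary of a simplicial $(2s+1)$-polytope has $2s+2$ linear forms that generate an ideal containing all homogeneous elements of degree $s+1$. This follows from Stanley's hard Lefschetz theorem~\cite{Sta80}: take a linear system of parameters and a Lefschetz element.
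\end{itemize}

\subsection{Our Contributions}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d,t\ge1$ and $k\ge2$. Let $\Hyp$ be the family of hypergraphs defined by points and unit balls in $\R^d$, or by balls in $\R^d$, or by halfspaces in $\R^{d+1}$. Then $f_\Hyp(t,k)$ is finite if and only if $t>d/2$.
\end{theorem}

So the least possible tuple size is $\lfloor d/2\rfloor+1$. The tuple size in~\cite{BDMSSS} is optimal for even $d$, and it can be lowered by exactly one for odd $d$. Theorem~\ref{thm:main} is the combination of the next two theorems, since merging colors turns a polychromatic $k$-coloring into a polychromatic $2$-coloring.

\begin{theorem}\label{thm:poly}
For all $t,k\ge1$ there is an $m$ such that the $t$-tuples of every finite set $P\subset\R^{2t}$ can be $k$-colored so that every halfspace with at least $m$ points of $P$ contains tuples of all $k$ colors.
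\end{theorem}

\begin{theorem}\label{thm:two}
For all $t,m\ge1$ there is a finite set $P\subset\R^{2t}$ such that, for every $2$-coloring of its $t$-tuples, some unit ball $B$ has $|B\cap P|\ge m$ and $B\cap P$ is monochromatic.
\end{theorem}

For $t=1$ these are the theorems on halfplanes~\cite{SY12} (without the sharp bound) and on unit disks~\cite{PP16}. Our contribution, here and below, is the range $t\ge2$.

One may also allow more colors and ask only that no ball with many points is monochromatic. In the plane, four colors suffice for single points because Delaunay graphs are planar. For this weaker requirement the boundary moves up by exactly one dimension.

\begin{theorem}\label{thm:proper}
For every $t\ge1$ there is a $q$ such that the $t$-tuples of every finite set $P\subset\R^{2t+1}$ can be $q$-colored so that no halfspace with at least $t+1$ points of $P$ is monochromatic. The same then holds for balls in $\R^{2t}$.
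\end{theorem}

\begin{theorem}\label{thm:many}
For all $t,m\ge1$ and $q\ge2$ there is a finite set $P\subset\R^{2t+1}$ such that, for every $q$-coloring of its $t$-tuples, some unit ball $B$ has $|B\cap P|\ge m$ and $B\cap P$ is monochromatic.
\end{theorem}

The proof of Theorem~\ref{thm:poly} combines a greedy rule with a random coloring. The greedy rule can fail only in halfspaces with many shattered $(t+1)$-sets, and in $\R^{2t}$ these sets are governed by a graph of bounded degree. Theorems~\ref{thm:two} and~\ref{thm:many} come from a geometric realization of the Erd\H os--Rado proof of Ramsey's theorem~\cite{ER52}. Each step of that proof raises the tuple size by one, and we show that it costs only two dimensions.

\section{Coloring Tuples with respect to Halfspaces}
In this section we prove Theorems~\ref{thm:poly} and~\ref{thm:proper}. All point sets are in general position.

\subsection{Faces and Traces}

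\begin{lemma}\label{lem:face}
If every subset of $S\subseteq X$ is a trace of $X$, then $S$ is a face of $X$.
\end{lemma}
\begin{proof}
Suppose that $S$ is not a face. By Farkas' lemma there is a nonzero affine dependence $(\lambda_x)_{x\in X}$ with $\lambda_x\le0$ for all $x\notin S$. The set $J=\{x:\lambda_x>0\}$ is contained in $S$, and $\conv J$ meets $\conv(X\setminus J)$. Hence $J$ is not a trace.
\end{proof}

For a family $\cS$ of $(t+1)$-sets, let $\partial\cS$ be the family of all $t$-subsets of its members. Let $\partial_w\cS$ consist of the members of $\partial\cS$ that contain the point $w$. Put $C_t=(2t+2)4^t$.

The next lemma is a weak form of the Gr\"unbaum--Kalai--Sarkaria inequality. It is known, as is its derivation from the hard Lefschetz theorem; see Kalai~\cite{Kal91} and Adiprasito~\cite{Adi18}. We include the short proof.

\begin{lemma}\label{lem:sparse}
Let $\cS$ be a family of faces of $X\subset\R^D$, each of size $t+1$.
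\begin{itemize}
\item[(a)] If $D=2t+1$, then $|\cS|\le C_t|\partial\cS|$.
\item[(b)] If $D=2t$ and all members of $\cS$ contain $w$, then $|\cS|\le C_t|\partial_w\cS|$.
\end{itemize}
\end{lemma}
\begin{proof}
If $|X|\le D$, then a $t$-set lies in at most $D\le C_t$ members of $\cS$, and we are done. Otherwise $\conv X$ is a simplicial polytope.

Let $s\ge0$, and consider any family $\cS'$ of faces with $s+1$ vertices of a simplicial $(2s+1)$-polytope. Let $A$ be the Stanley--Reisner ring of the complex generated by $\cS'$. It is a quotient of the ring of the boundary of the polytope, so Stanley's theorem gives $\dim A_{s+1}\le(2s+2)\dim A_s$. We have $\dim A_{s+1}\ge|\cS'|$. Also, $A_s$ is spanned by monomials supported on members of $\partial\cS'$, and each member supports at most $4^s$ monomials of degree $s$. Hence $|\cS'|\le C_s|\partial\cS'|$.

Taking $s=t$ gives (a). For (b), take $s=t-1$ and use the vertex figure of $\conv X$ at $w$. It is a simplicial $(2t-1)$-polytope in which the sets $S\setminus\{w\}$, $S\in\cS$, are faces.
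\end{proof}

\subsection{Polychromatic Colorings in $\R^{2t}$}
Fix $P\subset\R^{2t}$ and an integer $m$. A trace is \emph{light} if it has at most $m$ points. A $(t+1)$-set $S$ is \emph{shattered} if each of its subsets has the form $S\cap h$ for a light trace $h$.

The following lemma is where the dimension $2t$ matters. Its proof uses Clarkson--Shor sampling~\cite{CS89} followed by Hall's theorem, as in~\cite{Smo26}. The additional point is that we do this separately at every vertex. This assigns each shattered set to \emph{two} of its $t$-tuples.

\begin{lemma}\label{lem:graph}
There is a graph $\Gamma$ on the $t$-tuples of $P$, of maximum degree at most $Cm$ with $C=C(t)$, such that every shattered set is the union of the two ends of an edge of $\Gamma$. The two ends of every edge have $t-1$ points in common.
\end{lemma}
\begin{proof}
Fix $w\in P$ and a family $\cS$ of shattered sets that contain $w$. Let $X$ consist of $w$ and of a random sample of the other points, each taken independently with probability $p=1/(2^{t+1}m)$.

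For $S\in\cS$, fix $2^{t+1}$ light traces that shatter $S$. Their union has at most $1/p$ points. So, with probability at least $p^t(1-p)^{1/p}\ge p^t/4$, the set $X$ meets this union exactly in $S$. In that case every subset of $S$ is a trace of $X$, and $S$ is a face of $X$ by Lemma~\ref{lem:face}. A member of $\partial_w\cS$ lies in $X$ with probability $p^{t-1}$. Taking expectations in Lemma~\ref{lem:sparse}(b), we get
\[
\tfrac14p^t|\cS|\le C_tp^{t-1}|\partial_w\cS|,\qquad\text{that is,}\qquad |\cS|\le 2^{t+3}C_tm\,|\partial_w\cS|.
\]
This holds for every such family $\cS$. By Hall's theorem we can assign to each shattered set $S\ni w$ a $t$-tuple $T_w(S)$ with $w\in T_w(S)\subset S$, so that no tuple is used more than $2^{t+3}C_tm$ times. Do this for every $w$. In total, each tuple is used at most $Cm$ times, where $C=t2^{t+3}C_t$.

For a shattered set $S$, choose any $w\in S$, and let $w'$ be the point of $S$ outside $T_w(S)$. The tuple $T_{w'}(S)$ contains $w'$, so it differs from $T_w(S)$. Join these two tuples by an edge.
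\end{proof}

For a tuple $T$ and a trace $e$, let $\Gamma(T,e)$ be the set of neighbors of $T$ in $\Gamma$ that are contained in $e$.

\begin{lemma}\label{lem:lll}
Let $\delta>0$, and let $m$ be large in terms of $t$, $k$, and $\delta$. Then there is a $k$-coloring $\pi$ of the $t$-tuples such that every set $\Gamma(T,e)$ of size at least $\delta m$ contains all $k$ colors.
\end{lemma}
\begin{proof}
Color the tuples independently and uniformly. A set of size at least $\delta m$ misses a color with probability at most $k\exp(-\delta m/k)$.

The neighbors of a fixed $T$ cover at most $Cm+t$ points. Hence $T$ gives rise to at most $Z=(Cm+t+1)^{2t+1}$ different sets $\Gamma(T,e)$. So each tuple lies in at most $CmZ$ such sets, and each such set meets at most $(Cm)^2Z$ others. This number is polynomial in $m$, so the local lemma applies for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
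By Ramsey's theorem there is an $R=R(t,k)$ with the following property. If the $t$-tuples of an $R$-set are $k$-colored and its $(t+1)$-tuples are $(t+1)$-colored, then both colorings are constant on some subset of size $(t+1)+t(t+2)$. Put
\[
\delta=\frac{1}{2(t+1)\binom{R}{t+1}}.
\]
Let $m\ge R$ be large enough for Lemma~\ref{lem:lll}, and let $\pi$ be the coloring given there.

List the $t$-tuples by nondecreasing depth, breaking ties arbitrarily, and color them in this order. A color $c$ is \emph{wanted} at $T$ if some light trace contains $T$ and contains no earlier tuple of color $c$. We set
\[
\text{color of }T=
\begin{cases}
\pi(T) & \text{if $\pi(T)$ is wanted at $T$,}\\
\text{any wanted color} & \text{if $\pi(T)$ is not wanted but some color is,}\\
\text{any color} & \text{if no color is wanted.}
\end{cases}
\]
By shrinkability it suffices to consider traces with exactly $m$ points. Suppose that such a trace $e$ misses a color $c$. Then $c$ is wanted at every tuple $T\subseteq e$, so $T$ receives a wanted color. Hence there is a light trace $h_T\supseteq T$ that contains no earlier tuple with the color of $T$.

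\begin{claim*}
Every $R$-subset of $e$ contains a shattered set.
\end{claim*}

To prove the claim, number the points of $e$ arbitrarily. Label a $(t+1)$-tuple $s_0<\dots<s_t$ by the index $\ell$ for which omitting $s_\ell$ gives its earliest $t$-tuple. The given $R$-subset contains a monochromatic set $W$ of size $(t+1)+t(t+2)$ in which all $(t+1)$-tuples have the same label $\ell$.

Let $T\subset W$ be a $t$-tuple and let $x\in(W\cap h_T)\setminus T$. All $t$-tuples of $T\cup\{x\}$ lie in $h_T$ and have the same color, so $T$ is the earliest of them. Therefore
\begin{equation}\label{eq:gap}
\text{every point of $(W\cap h_T)\setminus T$ is preceded by exactly $\ell$ points of $T$.}
\end{equation}
Write $W$ in increasing order as $B_0,s_0,B_1,s_1,\dots,s_t,B_{t+1}$, where each block $B_i$ has $t$ points. We show that $S=\{s_0,\dots,s_t\}$ is shattered. Let $J\subseteq S$.
\begin{itemize}
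\item If $J=S$, use the trace $e$.
\item If $J=S\setminus\{s_i\}$ with $i\ne\ell$, then $h_J\cap S=J$ by~\eqref{eq:gap}.
\item If $J=S\setminus\{s_\ell\}$, let $g$ be a smallest trace containing $J$. It is light. Suppose that $s_\ell\in g$, and shrink $g$ by one point. The smaller trace still contains a $t$-tuple of $S$, and this tuple has smaller depth than $J$. This is impossible, as $J$ is the earliest tuple of $S$. So $g\cap S=J$.
\item If $|J|<t$, extend $J$ to a $t$-tuple $T$ by points from one block. If $\ell=0$, use $B_0$. If $1\le\ell\le|J|$, use the block right after the $\ell$th point of $J$. If $\ell>|J|$, use $B_{t+1}$. In each case no point of $S\setminus J$ is preceded by exactly $\ell$ points of $T$. So $h_T\cap S=J$ by~\eqref{eq:gap}.
\end{itemize}
This proves the claim.

By double counting, $e$ contains at least $\binom{m}{t+1}/\binom{R}{t+1}$ shattered sets. They give distinct edges of $\Gamma$ with both ends in $e$. Since $m\ge R\ge2t$, some tuple $T\subseteq e$ has
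\[
|\Gamma(T,e)|\ge\frac{\binom{m}{t+1}}{\binom{R}{t+1}\binom mt}=\frac{m-t}{(t+1)\binom{R}{t+1}}\ge\delta m.
\]
By Lemma~\ref{lem:lll}, some tuple $T'\subseteq e$ has $\pi(T')=c$. The color $c$ is wanted at $T'$, so $T'$ receives the color $c$. This is a contradiction.
\end{proof}

\noindent{\bf Remark.} For fixed $t$, the proof gives a value of $m$ that is polynomial in $k$ and $R(t,k)$. For pairs of points and balls in $\R^3$ this is $k^{O(k)}$. For balls in dimension $d\le2t-2$, the argument of~\cite{BDMSSS} gives a better bound.

\subsection{Avoiding Monochromatic Halfspaces in $\R^{2t+1}$}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
The color of a tuple will have two components.

By Lemma~\ref{lem:sparse}(a), for every nonempty family $\cS$ of faces of size $t+1$, some tuple of $\partial\cS$ lies in at most $(t+1)C_t$ members of $\cS$. Starting with all faces of size $t+1$, repeatedly remove such a tuple together with the remaining faces that contain it. Color the tuples that are never removed arbitrarily, and then color the others greedily in reverse order. With $(t+1)C_t+1$ colors, we can ensure that no face of size $t+1$ is monochromatic. This is the first component.

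Number the points of $P$. The second component of the color of $\{p_1<\dots<p_t\}$ is the family of all $I\subseteq\{1,\dots,t\}$ for which $\{p_i:i\in I\}$ is a trace of $P$. It takes at most $2^{2^t}$ values.

By shrinkability it suffices to consider a trace $S=\{s_0<\dots<s_t\}$. Suppose that $S$ is monochromatic. Let $J\subseteq S$ contain $s_i$ but not $s_{i+1}$, and let $J'$ be obtained from $J$ by replacing $s_i$ with $s_{i+1}$. Then $J$ occupies the same positions in $S\setminus\{s_{i+1}\}$ as $J'$ does in $S\setminus\{s_i\}$. Hence $J$ is a trace if and only if $J'$ is. Such exchanges connect any two subsets of $S$ of equal size, and $S$ contains a trace of every size. So all subsets of $S$ are traces, and $S$ is a face by Lemma~\ref{lem:face}. This contradicts the choice of the first component.
\end{proof}

\section{Realizing Hypergraphs on Forests by Unit Balls}\label{sec:geometry}
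This section contains the geometric part of the proofs of Theorems~\ref{thm:two} and~\ref{thm:many}. As in~\cite{PTT09,PP16}, the points correspond to the nodes of a tree and are placed at rapidly decreasing scales. The main new step is Lemma~\ref{lem:lift}.

All forests are finite and rooted, and no root is a leaf. Nodes other than leaves are \emph{inner}. Roots are on level $0$. We write $\bar y$ for the parent of a node $y$ and $\anc(y)$ for its set of proper ancestors. The \emph{path} of $y$ is $\anc(y)\cup\{y\}$. A \emph{hypergraph on a forest} $F$ has the inner nodes as its vertices, and it has one hyperedge $e_b\subseteq\anc(b)$ for each leaf $b$.

\begin{definition}[Sharp representation]
Let $H$ be a hypergraph on $F$. Let $G(b,x)$ be a real matrix, with rows indexed by the leaves and columns by the inner nodes. It represents $H$ if $G(b,x)<0$ for $x\in e_b$ and $G(b,x)>0$ for $x\notin e_b$. It is $N$-sharp if there are $\theta>0$ and numbers $\gamma_x\in(0,\frac1{10})$ such that, for all $b$ and $x$,
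\[
-\theta\gamma_x^N<G(b,x)<\theta,\qquad\text{and}\qquad G(b,x)>\theta\gamma_x\ \text{ if }x\notin\anc(b).
\]
\end{definition}

Here $N\ge1$, so $|G(b,x)|<\theta$. Both properties survive multiplication of $G$ by a positive number and sufficiently small perturbations of $G$.

\begin{definition}[Realizability]
A hypergraph $H$ on $F$ is $d$-realizable if for every $N$ there are points $p_x,c_b\in\R^d$ and radii $r_x>0$ such that $\|p_x-c_b\|^2-r_x^2$ is an $N$-sharp representation of $H$. It is uniformly $d$-realizable if, in addition, the radii can be chosen equal.
\end{definition}

If all radii equal $r$, then the ball of radius $r$ about $c_b$ contains exactly the points $p_x$ with $x\in e_b$.

Given $N$, we use the scales
\[
\eps_j=\eps^{(3N+1)^j},\qquad j\ge0,
\]
where $\eps>0$ is sufficiently small. Constants in $O(\cdot)$ do not depend on $\eps$. Note that $\eps_{j+1}=o(\eps_j^{3N})$. We also fix distinct positive integers $\nu(y)$ for the nodes $y$ of the forest under consideration.

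\subsection{Basic Constructions}

\begin{lemma}\label{lem:paths}
For every forest, the hypergraph with $e_b=\anc(b)$ is $1$-realizable.
\end{lemma}
\begin{proof}
Place each node, inner or leaf, at $\sum\nu(y)\eps_{\mathrm{level}(y)}$, where $y$ runs over its path. For an inner node $x$ on level $j$, set $r_x^2=\eps_{j+1}$ and $\gamma_x=\eps_j^3$. Let $G(b,x)=|p_x-c_b|^2-r_x^2$.

If $x\in\anc(b)$, then $|p_x-c_b|=O(\eps_{j+1})$, so $-\eps_{j+1}\le G(b,x)<0$. Otherwise the two paths first differ on a level $i\le j$. Then $|p_x-c_b|\ge\eps_i/2$, and $G(b,x)>\eps_j^3$. Thus $G$ is an $N$-sharp representation with $\theta=1$.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $H$ be $d$-realizable. For every $N$ there are unit vectors $n_b\in\R^{d+1}$ and vectors $a_x\in\R^{d+1}$ such that $1+\langle n_b,a_x\rangle$ is an $N$-sharp representation of $H$ with $\theta\le1$.
\end{lemma}
\begin{proof}
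Take an $N$-sharp realization, and scale all points and radii by a small factor $\eta$. With the scaled data, put
\[
n_b=\frac{(2c_b,\ \|c_b\|^2-1)}{1+\|c_b\|^2},\qquad \mu_x=\frac{2}{1+\|p_x\|^2-r_x^2},\qquad a_x=(-\mu_xp_x,\ \mu_x-1).
\]
Then $\|n_b\|=1$ and
\[
1+\langle n_b,a_x\rangle=\frac{\mu_x}{1+\|c_b\|^2}\bigl(\|p_x-c_b\|^2-r_x^2\bigr).
\]
The right side is $2\eta^2(1+O(\eta^2))$ times the entry of the original matrix. For small $\eta$ it is therefore $N$-sharp with $\theta\le1$.
\end{proof}

The next lemma reduces realizability to a condition on siblings.

\begin{lemma}\label{lem:assemble}
Let $F$ be a forest and $D\ge1$. Suppose that each leaf $b$ has a unit vector $n_b\in\R^D$, and each non-root node $y$ has a real number $\tau_y\ne0$ and vectors $a_y,a'_y\in\R^D$. Write
\[
\phi_y(b)=1+\langle n_b,a_y\rangle,\qquad \phi'_y(b)=1+\langle n_b,a'_y\rangle.
\]
Assume that for every leaf $b$, every non-root $y$ on its path, and every sibling $z\neq y$ of $y$, we have $\phi_y(b)\ne0$ and
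\begin{equation}\label{eq:Q}
Q_{yz}(b):=\tau_z^2\phi'_z(b)+\tau_y^2\phi_y(b)-\tau_y\tau_z\bigl(\phi_y(b)+\phi'_y(b)\bigr)>0.
\end{equation}
(The first condition is required even if $y$ has no sibling.) Then the hypergraph with
\[
e_b=\{\bar y:\ y\text{ is a non-root node on the path of $b$, and }\phi_y(b)<0\}
\]
is uniformly $(D+1)$-realizable.
\end{lemma}
\begin{proof}
We give every node $x$ a number $s_x$ and vectors $u_x,w_x\in\R^D$. For a root, let $s_x=\nu(x)\eps_0$ and $u_x=w_x=0$. For a node $y$ on level $j\ge1$ with parent $x$, let $h=\eps_j\tau_y$ and
\[
s_y=s_x+h,\qquad u_y=u_x+hw_x+h^2a'_y,\qquad w_y=w_x+h(a_y+a'_y).
\]
All these data are $O(1)$. The data of a node on level $j$ differ from those of its descendants by $O(\eps_{j+1})$. For a leaf $b$ and nodes $y,x$, define
\[
\Lambda_b(y,x)=(s_x-s_y)^2+\bigl\langle n_b,\ u_x-u_y-(s_x-s_y)w_y\bigr\rangle.
\]
Let $y$ be on level $j\ge1$, and let $z$ be a sibling of $y$. Put $h=\eps_j\tau_y$ and $h'=\eps_j\tau_z$. Then
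\[
u_{\bar y}-u_y+hw_y=h^2a_y,\qquad u_z-u_y-(h'-h)w_y=h'^2a'_z+h^2a_y-hh'(a_y+a'_y).
\]
It follows that
\[
\Lambda_b(y,\bar y)=\eps_j^2\tau_y^2\phi_y(b),\qquad \Lambda_b(y,z)=\eps_j^2Q_{yz}(b).
\]
For distinct roots $y,z$ we have $\Lambda_b(y,z)=\eps_0^2(\nu(y)-\nu(z))^2$.

Set $G(b,x)=\Lambda_b(b,x)$, and let $x$ be an inner node on level $j$. If $x\in\anc(b)$, and $y$ is the child of $x$ on the path of $b$, then
\[
G(b,x)=\eps_{j+1}^2\tau_y^2\phi_y(b)+O(\eps_{j+2}).
\]
Otherwise the paths of $b$ and $x$ first differ on a level $i\le j$, at two siblings or at two roots. Then $G(b,x)=\eps_i^2Q+O(\eps_{i+1})$, where $Q>0$ does not depend on $\eps$. For small $\eps$, therefore, $G$ represents our hypergraph. It is $N$-sharp with $\theta=1$ and $\gamma_x=\eps_j^3$.

Now fix $\eps$. Completing the square, we can write
\[
G(b,x)=(s_x-\alpha_b)^2+\langle n_b,u_x\rangle+\beta_b
\]
with real numbers $\alpha_b,\beta_b$. For $\eta>0$ put
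\[
r=\frac1{2\eta},\qquad p_x=(s_x,\ \eta u_x),\qquad c_b=\bigl(\alpha_b,\ -(r+\eta\beta_b)n_b\bigr).
\]
Since $\|n_b\|=1$, we get $\|p_x-c_b\|^2-r^2=G(b,x)+O(\eta^2)$. For small $\eta$ this is again an $N$-sharp representation.
\end{proof}

Our first application is a variant of the construction of Pach and P\'alv\"olgyi~\cite{PP16}.

\begin{lemma}\label{lem:signs}
Suppose that each non-root node $y$ of a forest has a sign $\omega(y)=\pm1$, and each leaf $b$ has a further sign $n_b=\pm1$. Let $e_b$ consist of the nodes $\bar y$, where $y$ is a non-root node on the path of $b$ with $\omega(y)=n_b$. This hypergraph is uniformly $2$-realizable.
\end{lemma}
\begin{proof}
For each inner node $x$ and each sign $\omega$ that occurs among its children, insert a new node $x^\omega$ between $x$ and its children of sign $\omega$. We apply Lemma~\ref{lem:assemble} to the new forest, with $D=1$.

For $y=x^\omega$ take $\tau_y=\omega$, $a_y=-\frac32\omega$, and $a'_y=0$. Then $\phi_y(b)$ is $-\frac12$ if $n_b=\omega$, and it is $\frac52$ otherwise. If $y$ has a sibling $z$, then $Q_{yz}(b)=2+2\phi_y(b)>0$.

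For an original non-root node $y$ take $\tau_y=\nu(y)$ and $a_y=a'_y=0$. Then $\phi_y(b)=1$ and $Q_{yz}(b)=(\tau_y-\tau_z)^2>0$.

Lemma~\ref{lem:assemble} yields the required hyperedges. Finally, discard the points of the new nodes.
\end{proof}

\subsection{Adding Two Dimensions}
In the following lemma, a vertex $x$ of the new hypergraph imitates a vertex of an old hypergraph. It may imitate a different one in each of the subtrees below $x$.

\begin{lemma}\label{lem:lift}
Let $F$ and $F'$ be forests such that the inner nodes of $F'$ are the non-root nodes of $F$. Suppose that for each leaf $b$ of $F$ we are given a leaf $b'$ of $F'$ such that $\anc_{F'}(b')$ is contained in the path of $b$ in $F$. If a hypergraph $(e'_{b'})$ on $F'$ is $d$-realizable, then the hypergraph on $F$ with
\[
e_b=\{\bar y: y\in e'_{b'}\}\qquad\text{(parents taken in $F$)}
\]
is uniformly $(d+2)$-realizable.
\end{lemma}
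\begin{proof}
Let $n$ be the number of nodes of $F$. Apply Lemma~\ref{lem:sphere} to the hypergraph on $F'$, with sharpness $2n+2$. We get vectors $n_{b'},a_y\in\R^{d+1}$ and numbers $\theta\le1$ and $\gamma_y$. We will apply Lemma~\ref{lem:assemble} with $D=d+1$, with $n_b=n_{b'}$, and with these vectors $a_y$. Then $\phi_y(b)\ne0$, and $\phi_y(b)<0$ exactly when $y\in e'_{b'}$. So the hyperedges will be the required ones.

It remains to choose $a'_y$ and $\tau_y$ so that~\eqref{eq:Q} holds. Put $\kappa_y=1-\theta\gamma_y/2\in(0.95,1)$ and $a'_y=a_y/\kappa_y$. Then
\[
\phi'_y=\frac{\phi_y-\theta\gamma_y/2}{\kappa_y},\qquad |\phi_y|<\theta,\qquad |\phi'_y|<2\theta.
\]
Consider the children $y_1,\dots,y_l$ of a node of $F$, and write $\gamma_i$ for $\gamma_{y_i}$, and so on. Number the children so that $\gamma_1\ge\dots\ge\gamma_l$. Set $\tau_1=1$ and $\tau_i=\tau_{i-1}/\gamma_i^2$ for $i\ge2$.

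Let $y_i$ be on the path of the leaf $b$, and let $j\ne i$. Then $y_j$ is not on this path, so $y_j\notin\anc_{F'}(b')$. By sharpness, $\phi_j(b)>\theta\gamma_j$, and hence $\phi'_j(b)>\theta\gamma_j/2$. We omit the argument $b$ below.

If $j>i$, then $\rho=\tau_i/\tau_j\le\gamma_j^2$, and
\[
\frac{Q_{ij}}{\tau_j^2}=\phi'_j+\rho^2\phi_i-\rho(\phi_i+\phi'_i)>\frac{\theta\gamma_j}{2}-4\theta\gamma_j^2>0.
\]
If $j<i$, then $\rho=\tau_j/\tau_i$ satisfies $\gamma_i^{2n}\le\rho\le\frac1{100}$. In this case
\[
\frac{Q_{ij}}{\tau_i^2}=\rho^2\phi'_j+(1-\rho)\phi_i-\rho\phi'_i
>\Bigl(1-\rho-\frac{\rho}{\kappa_i}\Bigr)\phi_i+\frac{\rho\theta\gamma_i}{2}
>-\theta\gamma_i^{2n+2}+\frac{\theta\gamma_i^{2n+1}}{2}>0.
\]
Here we used that the coefficient of $\phi_i$ lies in $(0,1)$, and that $\phi_i>-\theta\gamma_i^{2n+2}$ by sharpness. This verifies~\eqref{eq:Q}.
\end{proof}

\section{Forcing Monochromatic Unit Balls}
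In this section we prove Theorems~\ref{thm:two} and~\ref{thm:many}. The nodes of our forests will record possible colorings of their ancestors.

\begin{definition}[Labeling]
A $(t,q)$-labeling of a forest gives each node $y$ a $q$-coloring $\psi_y$ of the $t$-subsets of $\anc(y)$, such that $\psi_y$ extends $\psi_{\bar y}$ whenever $y$ is not a root.
\end{definition}

Put $d(t,q)=2t$ if $q=2$ and $t\ge1$, and put $d(t,q)=2t+1$ otherwise.

\begin{lemma}\label{lem:ramsey}
For all $t\ge0$, $q\ge2$, and $m\ge1$ there is an $n$ with the following property. On every $(t,q)$-labeled forest there is a $d(t,q)$-realizable hypergraph such that, for each leaf $b$,
\begin{itemize}
\item $e_b$ is monochromatic under $\psi_b$, and
\item $|e_b|\ge m$ if $|\anc(b)|\ge n$.
\end{itemize}
For $t\ge1$ the hypergraph is uniformly $d(t,q)$-realizable.
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$, take $e_b=\anc(b)$ and $n=m$, and apply Lemma~\ref{lem:paths}. For $t=1$ and $q=2$, regard the colors as signs and apply Lemma~\ref{lem:signs}. Here $\omega(y)=\psi_y(\{\bar y\})$, the sign $n_b$ is a most frequent color of $\psi_b$, and $n=2m$.

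In all other cases $d(t,q)=d(t-1,q)+2$. Let $n'$ be the value for $t-1$, $q$, and $m$, and let $F$ be a $(t,q)$-labeled forest. We run the Erd\H os--Rado argument~\cite{ER52} on all paths of $F$ at once.

\medskip\noindent\emph{The forest $F'$.}
Let $y$ be a non-root node of $F$, and order $\anc(y)$ starting from the root. We define the \emph{sequence} $x_1,\dots,x_r$ of $y$. Suppose that $x_1,\dots,x_i$ have been chosen, where $i\ge0$, and that none of them is $\bar y$. Let $x_{i+1}$ be the first node $x\in\anc(y)$ after all of them such that
\begin{equation}\label{eq:ER}
\psi_y(A\cup\{x\})=\psi_y(A\cup\{\bar y\})\quad\text{for all $(t-1)$-subsets $A$ of }\{x_1,\dots,x_i\}.
\end{equation}
The node $\bar y$ always satisfies~\eqref{eq:ER}, so the sequence ends with $x_r=\bar y$. Let $y_i$ be the child of $x_i$ on the path of $y$. In particular $y_r=y$.

The sequence of $y_l$ is $x_1,\dots,x_l$. Indeed, $\psi_y$ extends $\psi_{y_l}$. Moreover, by~\eqref{eq:ER}, the nodes $x_l$ and $\bar y$ give the same color to every $(t-1)$-subset of $\{x_1,\dots,x_{l-1}\}$. So the first $l$ choices are the same for $y_l$ as for $y$.

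Define a forest $F'$ on the non-root nodes of $F$ by making $y_{r-1}$ the parent of $y$, or making $y$ a root if $r=1$. Attach a new leaf $y^*$ to every $y$. Then
\[
\anc_{F'}(y)=\{y_1,\dots,y_{r-1}\},\qquad \anc_{F'}(y^*)=\{y_1,\dots,y_r\}.
\]

\medskip\noindent\emph{The labeling of $F'$.}
For a set $B$ of non-root nodes of $F$, let $\bar B$ be the set of their parents in $F$. For each $(t-1)$-subset $B$ of $\anc_{F'}(y)$, put
\[
\psi'_y(B)=\psi_y(\bar B\cup\{\bar y\}).
\]
If $r\ge2$, then $\psi'_y$ extends $\psi'_{y_{r-1}}$, by~\eqref{eq:ER} with $x=x_{r-1}$. Let $\psi'_{y^*}$ be any extension of $\psi'_y$. This is a $(t-1,q)$-labeling of $F'$. The induction hypothesis gives a $d(t-1,q)$-realizable hypergraph on $F'$, whose hyperedges we denote by $e'$.

\medskip\noindent\emph{The hypergraph on $F$.}
Let $b$ be a leaf of $F$. Among the non-root nodes on its path, choose a node $y$ with a longest sequence, and put $b'=y^*$. Then $\anc_{F'}(b')=\{y_1,\dots,y_r\}$ lies on the path of $b$. By Lemma~\ref{lem:lift}, the sets $e_b=\{\bar z:z\in e'_{b'}\}$ form a uniformly $d(t,q)$-realizable hypergraph on $F$.

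Every $t$-subset of $e_b$ has the form $\bar B\cup\{\bar y_l\}$, where $B\subseteq e'_{b'}\cap\{y_1,\dots,y_{l-1}\}$. Its color is
\[
\psi_b(\bar B\cup\{\bar y_l\})=\psi'_{y_l}(B)=\psi'_{b'}(B).
\]
Since $e'_{b'}$ is monochromatic under $\psi'_{b'}$, the set $e_b$ is monochromatic under $\psi_b$.

It remains to bound $|e_b|$. The path of $b$ has $|\anc(b)|$ non-root nodes. Their sequences are distinct, and every nonempty initial segment of one of these sequences is again one of them. Suppose that two of the sequences are $x_1,\dots,x_i,x$ and $x_1,\dots,x_i,x'$, where $x$ precedes $x'$. Then $\psi_b(A\cup\{x\})\ne\psi_b(A\cup\{x'\})$ for some $(t-1)$-subset $A$ of $\{x_1,\dots,x_i\}$. Otherwise $x$ would satisfy~\eqref{eq:ER} for the second sequence, and $x'$ would not have been chosen.

Hence a sequence of length $i\ge0$ has at most $q^{\binom{i}{t-1}}$ extensions by one term. The number of sequences shorter than $n'$ is thus bounded in terms of $t$, $q$, and $n'$. Let $n$ exceed this bound. If $|\anc(b)|\ge n$, then $|\anc_{F'}(b')|=r\ge n'$, and so $|e_b|=|e'_{b'}|\ge m$.
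\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:many}]
Let $n$ be given by Lemma~\ref{lem:ramsey}. Let $F$ be the following tree with levels $0,\dots,n$. The nodes on level $j$ are the $q$-colorings of the $t$-subsets of $\{0,\dots,j-1\}$, and the parent of a node is its restriction. (A level $j<t$ has a single node.) If we identify the ancestors of a node $y$ with their levels, then $y$ itself is a coloring $\psi_y$ of the $t$-subsets of $\anc(y)$. This is a $(t,q)$-labeling.

Take a realization with equal radii of the hypergraph from Lemma~\ref{lem:ramsey}, and scale it so that the radius is $1$. After a small perturbation, the points $p_x$ are distinct and in general position. Let $P\subset\R^{d(t,q)}$ be the set of these points.

Let $\chi$ be any $q$-coloring of the $t$-tuples of $P$. We walk down $F$ from its root $v_0$. Given $v_0,\dots,v_j$ with $j<n$, let $v_{j+1}$ be the coloring
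\[
I\mapsto\chi(\{p_{v_i}:i\in I\})
\]
of the $t$-subsets $I$ of $\{0,\dots,j\}$. It is a child of $v_j$. The walk ends at a leaf $b=v_n$ for which $\psi_b$ agrees with $\chi$ on $\anc(b)$. The unit ball about $c_b$ contains exactly the points $p_x$ with $x\in e_b$. There are at least $m$ of them, and they form a monochromatic set.

For $q=2$ we have $d(t,q)=2t$, which proves Theorem~\ref{thm:two}. For every $q$ we have $d(t,q)\le2t+1$, which proves Theorem~\ref{thm:many}.
\end{proof}

\noindent{\bf Remark.} Exchanging points and centers gives a statement about coverings. For every $m$ there is a finite family of unit balls in $\R^{2t}$ with the following property. However the $t$-tuples of balls are $2$-colored, some point lies in at least $m$ balls, and all $t$-tuples of the balls containing it have the same color.

\section{Conclusions}
We determined all pairs $(d,t)$ for which $t$-tuples have polychromatic colorings with respect to balls in $\R^d$, namely those with $d\le2t-1$. We also determined all pairs for which a bounded number of colors avoids monochromatic balls, namely those with $d\le2t$. In both cases unit balls are as hard as arbitrary balls, and as hard as halfspaces in one dimension higher.

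Two quantitative questions remain. In dimension $d=2t-1$ our bound on $f_\Hyp(t,k)$ comes from Ramsey's theorem, and it is unlikely to be close to the truth. Is $f_\Hyp(t,k)$ polynomial in $k$ there? The first open case is that of pairs in $\R^3$. In dimension $d=2t$, the number of colors needed to avoid monochromatic balls with many points is finite and at least three. It would be interesting to know whether it grows with $t$.

\end{document}
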